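\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{aprop}[thm]{Proposition}
\newtheorem{alem}[thm]{Lemma}
\newtheorem{acor}[thm]{Corollary}
\newtheorem{arem}[thm]{Remark}
\newenvironment{adem}[1][]%
   {\par\medskip\noindent{\bf Proof #1: }}%
   {\hfill\mbox{\rule{2 true mm}{3 true mm}}\par\medskip}

\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cU}{{\mathcal U}}

\title{Put-Call duality and Dupire's formula\\ without regularity or ellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In local volatility models with exponential L\'evy jumps, Jourdain proved the Put-Call duality for a smooth volatility function which does not vanish near the maturity and the strike. We prove a duality between superreplication prices for every bounded Borel volatility function. Under a mild condition, met by all lower semicontinuous functions, the Call prices given by the weak solutions of the primal equation and the Put prices given by those of the dual equation fill the same compact interval. Hence uniqueness in law for the primal equation, uniqueness in law for the dual equation and the duality for all pairs of solutions are equivalent. They hold under a criterion which covers both measurable elliptic and degenerate $1/2$-H\"older volatilities, and they may fail for a positive volatility. We also give a probabilistic proof of the duality for options with one or two barriers.
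\end{abstract}

\section*{Introduction}
Read backwards in time, Dupire's equation \cite{dup} for the price of a Call is the pricing equation of a Put. In the model underlying this Put, spot and strike are swapped, so are the two rates, and the local volatility function $\sigma$ is run from the maturity to the origin. Andreasen and Carr \cite{ac} extended this Put-Call duality to models with exponential L\'evy jumps. Jourdain \cite[Theorem 2.1 and Corollary 2.2]{jou} proved it by inverting the stochastic flow of the model. He assumes that $x^k\partial_x^k\sigma$ is bounded for $k\leq 3$ and that $\sigma$ does not vanish near the maturity and the strike. In \cite[Section 5]{jou}, he leaves open the probabilistic proof of an identity for one-barrier options which comes from Pironneau \cite{pir}, as well as the probabilistic formulation for two barriers.

The later works known to us also need some regularity. Kolokoltsov \cite{kol} characterizes the duality in terms of generators with smooth coefficients. Bentata and Cont \cite{bc} derive the forward equation for very general semimartingales. To deduce the duality one needs uniqueness for this equation, which they prove when $\sigma$ is continuous in space and either nondegenerate or, with stable-like jumps, identically zero. Both papers allow the jump measure to depend on the state, which we do not. Ekstr\"om and Tysk \cite{et} study Dupire's equation for continuous strict local martingales.

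The present paper keeps the model of \cite{jou} and removes the smoothness and the nondegeneracy. The equations may then have several weak solutions, or none. Our main result, Theorem \ref{main} in the second section, has three parts.
\begin{itemize}
\item For every bounded Borel $\sigma$, the duality holds between the largest prices produced by volatilities not exceeding $\sigma$.
\item If $\sigma(t,\cdot)$ is bounded away from zero near each point where it is positive, both equations have solutions and the set of Call prices equals the set of Put prices.
\item If $\sigma^2(t,z)\leq K\sigma^2(t,w)+\omega(|\log(z/w)|)$ with $\int_{0^+}du/\omega(u)=+\infty$, the duality holds for all solutions.
\end{itemize}
The last condition therefore implies uniqueness in law, and also uniqueness for Dupire's equation. Without jumps, uniqueness in law is classical in two extreme cases: measurable uniformly elliptic coefficients \cite[Exercise 7.3.3]{sv} and the Yamada-Watanabe class \cite{yw}. See \cite{eng} for other sufficient conditions and \cite{brr} for degenerate forward equations under an a priori $L^2$ condition on the solutions. We have found neither the above criterion nor the first two statements in the literature.

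The tools are presented in the first section, and their technical proofs are in the appendix. Since no flow is available, we run a primal and a dual process towards each other, independently. This is the duality method of \cite[Section 4.4]{ek}, used with an error term as in \cite{myt}. The symmetry between the backward and forward equations also underlies Lowther's work \cite{low}, and comparisons of convex prices go back to \cite{ejs,hob}. Our contribution is the control of the error term. One part of it is handled by the test functions of Yamada and Watanabe, and the other by Krylov's $L^2$ estimate \cite{kry}.

The third section shows that the assumptions cannot be dropped. In particular, we construct a positive $\sigma$ with $\sigma^{-2}$ locally integrable for which the Call price is not unique. The fourth section treats unbounded volatility functions. The fifth answers the two questions on barrier options, by viewing a barrier as a discontinuous and degenerate volatility function. It also covers unequal rates whenever a down-and-out duality is possible.

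\medskip
{\bf Notations:} We fix $T>0$, rates $r,\delta\in\R$ and a measure $m$ on $\R\setminus\{0\}$ such that $\int(1+e^l)(1\wedge l^2)m(dl)<+\infty$. A {\em primal process} started from $x>0$ with volatility $\alpha$ is a process on $[0,T]$ such that
\begin{equation}\label{primal}
dX_t=\alpha_tX_tdW_t+(r-\delta)X_tdt+X_{t^-}\int(e^l-1)(\mu(dt,dl)-m(dl)dt),\quad X_0=x.
\end{equation}
It may be defined on any filtered probability space satisfying the usual conditions. Relative to the filtration, $W$ is a Brownian motion, $\mu$ is a Poisson measure with intensity $m(dl)dt$, and $\alpha$ is nonnegative, progressively measurable and bounded by a constant. Thus
\begin{equation}\label{expo}
X_t=x\exp\left(\int_0^t\alpha_sdW_s-\frac12\int_0^t\alpha_s^2ds+(r-\delta)t+L_t\right),
\end{equation}
where $L$ is the L\'evy process with jump measure $\mu$, no Gaussian part and $\E(e^{L_t})=1$. A {\em dual process} started from $y>0$ with volatility $\beta$ is defined in the same way by
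\begin{equation}\label{dual}
dY_t=\beta_tY_td\tilde W_t+(\delta-r)Y_tdt+Y_{t^-}\int(e^{-l}-1)(\tilde\mu(dt,dl)-e^lm(dl)dt),\quad Y_0=y,
\end{equation}
where $\tilde\mu$ has intensity $e^lm(dl)dt$. A dual process is a primal process for the data $(\delta,r,\tilde m)$, where $\tilde m$ is the image of $e^lm(dl)$ by $l\mapsto-l$. This change of data is an involution and preserves the assumption on $m$. The Call and Put prices are
$$C(X,y)=e^{-rT}\E\left((X_T-y)^+\right),\qquad P(Y,x)=e^{-\delta T}\E\left((x-Y_T)^+\right).$$

Let $\cB$ be the set of bounded Borel functions $\sigma:[0,T]\times(0,+\infty)\to[0,+\infty)$. The sign condition is harmless, since a sign can be absorbed in the Brownian motion. A primal process is a {\em solution} for $\sigma$ if $\alpha_t=\sigma(t,X_t)$, $dt\otimes d\P$-a.e. It is a {\em subsolution} if $\alpha_t\leq\sigma(t,X_t)$ and a {\em supersolution} if $\alpha_t\geq\sigma(t,X_t)$. For a dual process, one compares $\beta_t$ with $\sigma(T-t,Y_t)$.

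Set $d(z,w)=|\log(z/w)|$. A function $\omega:[0,+\infty)\to[0,+\infty)$ is called {\em admissible} if it is continuous, nondecreasing, positive on $(0,+\infty)$ and $\int_0^1du/\omega(u)=+\infty$. We denote by $\cN$ the set of $\sigma\in\cB$ such that
\begin{equation}\label{condN}
\forall (t,z),\qquad\sigma(t,z)>0\ \Longrightarrow\ \liminf_{w\to z}\sigma(t,w)>0,
\end{equation}
and by $\cU$ the set of $\sigma\in\cB$ such that, for some constant $K>0$ and some admissible $\omega$,
\begin{equation}\label{condU}
\forall (t,z,w),\qquad\sigma^2(t,z)\leq K\sigma^2(t,w)+\omega(d(z,w)).
\end{equation}
Admissible functions vanish at $0$, so that $\cU\subset\cN\subset\cB$.

\section{Pairs of independent processes}
We start with some comments on the two classes.

\begin{arem}\label{classes}
The class $\cN$ contains every $\sigma\in\cB$ which is lower semicontinuous in space. The class $\cU$ contains every $\sigma\in\cB$ with $\inf\sigma>0$, every $\sigma\in\cB$ with $|\sigma(t,z)-\sigma(t,w)|^2\leq\omega(d(z,w))$ for an admissible $\omega$, and the product of a function of the first kind by one of the second kind. The functions of \cite{jou} are Lipschitz continuous for $d$, so their absolute values belong to $\cU$ wherever they may vanish.

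If $\sigma\in\cU$ and $\chi:(0,+\infty)\to[0,1]$ is Lipschitz continuous for $d$, then $\sigma\chi\in\cU$. Indeed $\chi^2(z)\leq2\chi^2(w)+c\,d^2(z,w)$, which gives \eqref{condU} with $2K$ and a multiple of $\omega(u)+u^2$. The last function is admissible. This is clear if $\omega(u)\geq u^2$ near $0$. Otherwise $\omega(u_n)<u_n^2$ along a sequence $u_n\to0$, and $\int_0^{u_n}du/(\omega(u)+u^2)\geq1/(2u_n)$.
\end{arem}

\begin{arem}\label{rates}
Let $D_t=e^{-rt-\delta(T-t)}$. Then $D_tX_t$ and $D_{T-t}Y_t$ are primal and dual processes with zero rates, started from $x'=e^{-\delta T}x$ and $y'=e^{-rT}y$, and
$$C(X,y)=\E\left((D_TX_T-y')^+\right),\qquad P(Y,x)=\E\left((x'-D_0Y_T)^+\right).$$
For both processes, $\sigma(t,z)$ is replaced by $\sigma(t,z/D_t)$, which belongs to the same classes as $\sigma$.
\end{arem}

In the rest of this section and in the appendix, we therefore suppose that $r=\delta=0$. Primal and dual processes are then martingales (see the appendix). Every statement on primal processes applies to dual ones. For a continuous probability density $\rho$ with compact support in $\R$, let
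$$H_\rho(x,y)=\int_\R\left(xe^{-u/2}-ye^{u/2}\right)^+\rho(u)du,\qquad k_\rho(x,y)=\sqrt{xy}\,\rho(\log(x/y)).$$
This regularization of the payoff is homogeneous of degree one, which is why the jumps do not appear in the next statement.

\begin{aprop}\label{two}
Let $X$ be a primal process started from $x$ with volatility $\alpha$, and let $Y$ be an independent dual process started from $y$ with volatility $\beta$. Then
\begin{equation}\label{identity}
\E(H_\rho(X_T,y))-\E(H_\rho(x,Y_T))=\frac12\int_0^T\E\left((\alpha_t^2-\beta^2_{T-t})k_\rho(X_t,Y_{T-t})\right)dt.
\end{equation}
Moreover, there is a nonnegative $f\in L^2([0,T]\times\R)$ with $\|f\|_2^2\leq x$ such that, for every Borel function $\varphi\geq0$,
\begin{equation}\label{krylov}
\E\int_0^T\alpha_t\sqrt{X_t}\,\varphi(t,\log X_t)dt=\int_0^T\!\!\int_\R\varphi(t,v)f(t,v)\,dv\,dt.
\end{equation}
\end{aprop}

The second assertion is a form of Krylov's estimate. Both are proved in the appendix, by the same computation. They lead to the following comparison, on which the whole paper rests.

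\begin{aprop}\label{compar}
Let $\sigma\in\cU$, and let $X$ and $Y$ be primal and dual processes started from $x$ and $y$. If $X$ is a subsolution and $Y$ a supersolution, then $C(X,y)\leq P(Y,x)$. If $X$ is a supersolution and $Y$ a subsolution, then $C(X,y)\geq P(Y,x)$.
\end{aprop}

\begin{adem}
By the martingale property, $C(X,y)-P(Y,x)=\E((y-X_T)^+)-\E((Y_T-x)^+)$. The second assertion thus follows from the first one by exchanging the roles of the two models. To prove the first one, we realize $X$ and $Y$ independently on a product space. Let
$$\kappa(t,z,w)=\left(1-\frac{\sigma^2(t,w)}{\sigma^2(t,z)}\right)^+\ \mbox{ if }\sigma(t,z)>0,\qquad\kappa(t,z,w)=0\ \mbox{ otherwise.}$$
We claim that
\begin{equation}\label{split}
0\leq a\leq\sigma(t,z),\ \ b\geq\sigma(t,w)\quad\Longrightarrow\quad a^2-b^2\leq\sqrt{2K}\,ab\,\kappa(t,z,w)+2\omega(d(z,w)).
\end{equation}
This is obvious when $\sigma(t,z)=0$. When $\sigma^2(t,z)>2K\sigma^2(t,w)$, \eqref{condU} gives $a^2\leq\sigma^2(t,z)\leq2\omega(d(z,w))$. In the remaining case, $a\leq\sqrt{2K}\,b$ and
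$$a^2-b^2\leq a^2-\sigma^2(t,w)\frac{a^2}{\sigma^2(t,z)}\leq a^2\kappa(t,z,w),$$
so that \eqref{split} holds again.

As $\omega$ is admissible, there is a continuous function $\chi_n$ with values in $[0,1]$ and compact support in $(0,1/n)$ such that $\int\chi_n/\omega\geq n$. The probability density $\rho_n$ proportional to $\chi_n/\omega$ satisfies $\rho_n\omega\leq1/n$. We write \eqref{identity} with $\rho_n$. Since $|H_{\rho_n}(x,y)-(x-y)^+|\leq(x+y)(e^{1/(2n)}-1)$, the left-hand side tends to $C(X,y)-P(Y,x)$. We bound the right-hand side by \eqref{split}. The contribution of $\omega$ is at most
$$\frac1n\int_0^T\E\sqrt{X_tY_{T-t}}\,dt\leq\frac{T\sqrt{xy}}{n}.$$
Let $f$ and $g$ be associated with $X$ and $Y$ by \eqref{krylov}, and let $\kappa_u(t,v)=\kappa(t,e^v,e^{v-u})$. By independence and the Cauchy-Schwarz inequality, the other contribution is $\sqrt{K/2}$ times
$$\int_0^{1/n}\rho_n(u)\int_0^T\!\!\int_\R f(t,v)\kappa_u(t,v)g(T-t,v-u)\,dv\,dt\,du\leq\sqrt y\sup_{0<u<1/n}\|f\kappa_u\|_2.$$
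Translations are continuous in $L^1_{\rm loc}$. Every sequence $u_j\to0$ therefore has a subsequence along which $\sigma(t,e^{v-u_j})\to\sigma(t,e^v)$, and hence $\kappa_{u_j}(t,v)\to0$, for almost every $(t,v)$. Since $0\leq\kappa_u\leq1$ and $f\in L^2$, dominated convergence shows that $\|f\kappa_u\|_2\to0$ as $u\to0$. We conclude that $C(X,y)-P(Y,x)\leq0$.
\end{adem}

The last two results, also proved in the appendix, will take us from $\cU$ to $\cN$ and $\cB$. Note that changing $\sigma$ on a negligible set of times does not affect solutions, subsolutions or supersolutions.

\begin{alem}\label{envelope}
Let $\sigma\in\cN$. After setting $\sigma(t,\cdot)=0$ for $t$ in a negligible Borel set, one can find a Borel function $h$ such that $0\leq h\leq\sigma^2$, $\{h>0\}=\{\sigma>0\}$ and $|h(t,z)-h(t,w)|\leq d(z,w)$.
\end{alem}

\begin{aprop}\label{limit}
Let $(X^n)_{n\geq1}$ be primal processes started from $x$ whose volatilities are bounded by the same constant. There exist a subsequence and a primal process $X$ started from $x$, called a limit point, such that $C(X^n,y)\to C(X,y)$ for all $y>0$ along the subsequence and:
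\begin{itemize}
\item[(i)] if each $X^n$ is a subsolution for some $\sigma_n\in\cB$, and if $\sigma\in\cB$ satisfies $\limsup_n\sigma_n\leq\sigma$ Lebesgue-a.e., then $X$ is a subsolution for $\sigma$;
\item[(ii)] if $\sigma\in\cN$ and $X^n$ is a supersolution for $\sigma$ for all large $n$, then so is $X$.
\end{itemize}
Moreover, for every $\sigma\in\cN$ and $x>0$, there is a solution started from $x$.
\end{aprop}

\section{Standard options}
The rates are again arbitrary. Primal processes start from $x$ and dual processes from $y$.

\begin{thm}\label{main}
Let $x,y>0$.
\begin{itemize}
\item[(i)] For every $\sigma\in\cB$, the two following maxima exist and
\begin{equation}\label{dualmax}
\max\{C(X,y):X\mbox{ primal subsolution}\}=\max\{P(Y,x):Y\mbox{ dual subsolution}\}.
\end{equation}
\item[(ii)] For every $\sigma\in\cN$,
\begin{equation}\label{dualset}
\{C(X,y):X\mbox{ primal solution}\}=\{P(Y,x):Y\mbox{ dual solution}\}.
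\end{equation}
This set is a nonempty compact interval $[\underline V(x,y),\overline V(x,y)]$, whose upper end is the value of \eqref{dualmax}.
\item[(iii)] For every $\sigma\in\cU$, every primal solution $X$ and every dual solution $Y$,
\begin{equation}\label{dualall}
e^{-rT}\E\left((X_T-y)^+\right)=e^{-\delta T}\E\left((x-Y_T)^+\right).
\end{equation}
\end{itemize}
In (i) and (ii), the extreme values are attained by primal processes which do not depend on $y$ and by dual processes which do not depend on $x$.
\end{thm}

The two sides of \eqref{dualmax} are the seller's prices in uncertain volatility models \cite{alp} with band $[0,\sigma]$. The theorem applies on any interval $[s,t]\subset[0,T]$, the dual process then running on $[T-t,T-s]$. This gives a necessary and sufficient condition for the duality in its usual form.

\begin{acor}\label{equiv}
For $\sigma\in\cN$, the following properties are equivalent, each being required on every subinterval of $[0,T]$ and for all initial values:
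\begin{itemize}
\item[(a)] the primal solution is unique in law;
\item[(b)] the dual solution is unique in law;
\item[(c)] the Put-Call duality holds for every pair of a primal and a dual solution.
\end{itemize}
They hold when $\sigma\in\cU$.
\end{acor}

\begin{arem}
For $\sigma\in\cU$, \eqref{dualall} shows that the Call price is convex in $x$, with right derivative $e^{-\delta T}\P(Y_T\leq x)$ and left derivative $e^{-\delta T}\P(Y_T<x)$. This extends the equality of derivatives in \cite[Theorem 2.1]{jou}. The two one-sided derivatives may now differ, as they do for $\sigma=0$ and $m=0$. For $\sigma\in\cN$, the same formulas hold for $\underline V$ and $\overline V$ with the extremal dual solutions.
\end{arem}

\begin{adem}[of Theorem \ref{main}]
By Remark \ref{rates}, we may suppose that $r=\delta=0$. We call $C(X,y)$ and $P(Y,x)$ the prices of $X$ and $Y$. Since $P(Y,x)=x-y+\E((Y_T-x)^+)$, Proposition \ref{limit} also gives the convergence of the prices of dual processes.

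Assertion (iii) is contained in Proposition \ref{compar}. For $\sigma\in\cU$, both equations have solutions by Proposition \ref{limit}. All these solutions thus have the same price $V_\sigma(x,y)$. Comparing with one of them by Proposition \ref{compar}, we get, for primal as well as for dual processes,
\begin{equation}\label{sandwich}
\mbox{price of any subsolution}\ \leq\ V_\sigma(x,y)\ \leq\ \mbox{price of any supersolution}.
\end{equation}
In particular, $V_\sigma$ is nondecreasing in $\sigma\in\cU$.

Let now $\sigma\in\cB$. The functions $\overline\sigma_n=(\sigma^2+1/n)^{1/2}$ belong to $\cU$, and $V_{\overline\sigma_n}$ decreases to a limit $\overline V$. A subsolution for $\sigma$ is a subsolution for every $\overline\sigma_n$, so its price is at most $\overline V(x,y)$. Let $\overline X$ and $\overline Y$ be limit points of primal and dual solutions for $\overline\sigma_n$. They are subsolutions for $\sigma$ by Proposition \ref{limit}(i), and $C(\overline X,y)=\overline V(x,y)=P(\overline Y,x)$. This proves (i).

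Suppose that $\sigma\in\cN$. By Proposition \ref{limit}(ii), $\overline X$ and $\overline Y$ are also supersolutions, and hence solutions. With $h$ given by Lemma \ref{envelope}, let $\underline\sigma_n=(\sigma^2\wedge nh)^{1/2}$. This sequence increases to $\sigma$ at every point. Since $h\leq\underline\sigma_n^2\leq nh$,
$$\underline\sigma_n^2(t,z)\leq nh(t,w)+n\,d(z,w)\leq n\,\underline\sigma_n^2(t,w)+n\,d(z,w),$$
so that $\underline\sigma_n\in\cU$. Let $\underline V$ be the increasing limit of $V_{\underline\sigma_n}$. A solution for $\sigma$ is a supersolution for every $\underline\sigma_n$, so its price is at least $\underline V(x,y)$. Let $\underline X$ and $\underline Y$ be limit points of solutions for $\underline\sigma_n$. Their prices are equal to $\underline V(x,y)$. By Proposition \ref{limit}, they are subsolutions for $\sigma$ and supersolutions for each $\underline\sigma_k$. They are therefore solutions for $\sigma$.

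Both sets in \eqref{dualset} thus have minimum $\underline V(x,y)$ and maximum $\overline V(x,y)$. They are convex, because choosing between two solutions with an independent biased coin at time $0$ produces a solution. This proves (ii). Finally, $y$ plays no role in the construction of $\overline X$ and $\underline X$, nor $x$ in that of $\overline Y$ and $\underline Y$.
\end{adem}

\begin{adem}[of Corollary \ref{equiv}]
By \eqref{dualset}, each of (a) and (b) implies (c), and (c) holds in $\cU$ by \eqref{dualall}. Assume (c). Since dual solutions exist, all primal solutions on $[s,t]$ started from $x$ have the same Call prices. They therefore have the same law $Q_{s,t}(x,\cdot)$ at time $t$. These prices are convex in $x$, so $Q_{s,t}$ is a Borel kernel. We conclude by the usual conditioning argument \cite[Theorem 6.2.3]{sv}. Being a solution is a property of the law of the triple $(M,A,L)$ described in the appendix. It is expressed by countably many martingale and almost sure identities, so it is inherited by regular conditional distributions. Hence, given its past up to time $s$, a solution continues as a solution started from $X_s$. Every solution is thus a Markov process with transition kernels $Q_{s,t}$, which gives (a). The proof of (b) is symmetric.
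\end{adem}

\begin{arem}\label{pide}
For $\sigma\in\cU$, Dupire's equation has only one solution among Call price surfaces. To state this precisely, take $r=\delta=0$ and let
\begin{equation}\label{defJ}
J\phi(z)=\int\left[\phi(ze^l)-\phi(z)-z(e^l-1)\phi'(z)\right]m(dl).
\end{equation}
Let $(p_t)_{t\leq T}$ be a weakly continuous family of probability measures on $(0,+\infty)$ with mean $x$. Suppose that, for every $C^2$ function $\phi$ vanishing near $0$ and such that $\phi''$ has compact support,
\begin{equation}\label{weakdup}
\int\phi\,dp_t=\phi(x)+\int_0^t\!\!\int\left(\frac12\sigma^2(s,z)z^2\phi''(z)+J\phi(z)\right)p_s(dz)\,ds.
\end{equation}
This is Dupire's equation for $\int(z-y)^+p_t(dz)$, integrated against $\phi''(y)dy$. Then $p_t$ is the law at time $t$ of the primal solution. Indeed, for a solution $X$, the proofs of Propositions \ref{two} and \ref{compar} only use the weak continuity of its marginals, their mean, and \eqref{weakdup} for $H_\rho(\cdot,w)$ and $H_\rho(z,\cdot)$. Up to affine terms, these are test functions of the above kind. Hence $\int(z-y)^+p_T(dz)=P(Y,x)=C(X,y)$ for all $y$, and $T$ may be replaced by any smaller time.
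\end{arem}

\section{Models with several prices}
In this section $m=0$ and $r=\delta=0$. We first give two elementary examples.

\begin{arem}
Assertion (ii) of Theorem \ref{main} does not extend to $\cB$. Take $\sigma(t,z)=1_{\{z=1\}}$. By \eqref{krylov}, a solution spends no time at $1$, and it is therefore constant. There is thus a solution started from any $x\neq1$, and none started from $y=1$.

The integral condition in the definition of $\cU$ is sharp. Let $\omega$ be continuous, concave and nondecreasing, with $\omega(0)=0$ and $\int_0^1du/\omega(u)<+\infty$. As $\omega$ is subadditive, $\sigma^2(t,z)=1\wedge\omega(|\log z|)$ satisfies \eqref{condU} with $K=1$. The primal and dual equations coincide, and the constant $1$ solves them. Since $\sigma^{-2}$ is locally integrable, the time change of Engelbert and Schmidt \cite{es} gives another solution started from $1$, which spends no time at $1$. So \eqref{dualall} fails for $x=y=1$.
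\end{arem}

When $\sigma$ does not depend on time, uniqueness in law holds as soon as $\sigma>0$ and $\sigma^{-2}$ is locally integrable \cite{es}. One could hope that the interval in \eqref{dualset} always reduces to a point under these conditions. This is false.

\begin{aprop}\label{counter}
There is $\sigma\in\cN$ such that $\inf_z\sigma(t,z)>0$ for every $t\in[0,T]$, $\sigma^{-2}$ is locally integrable on $[0,T]\times(0,+\infty)$, and $\underline V(1,1)<\overline V(1,1)$.
\end{aprop}

\begin{adem}
After a linear change of time, we may suppose that $T=28^{-2}$. Let
$$\ell_k=64^{-k}T,\qquad s_k=10^{-3}\,5^{-k},\qquad\varepsilon_k=s_k\sqrt{\ell_k}=10^{-3}\,40^{-k}\sqrt T.$$
The interval $[0,T)$ is the only {\em block} of generation $0$. We cut each block of generation $k-1$ into $64$ half-open intervals of length $\ell_k$. These are alternately {\em gaps} and blocks of generation $k$, the first one being a gap. The $32^k$ gaps of generation $k$ have total length $2^{-k}T$, so almost every time lies in a gap. Set
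$$\sigma(t,z)=\begin{cases}s_k&\mbox{if $t$ lies in a gap of generation $k$ and }|z-1|\leq\varepsilon_k,\\1&\mbox{otherwise.}\end{cases}$$
Each $\sigma(t,\cdot)$ is bounded away from zero, so $\sigma\in\cN$. The integrability follows from the convergence of $\sum_k2^{-k}\varepsilon_ks_k^{-2}$. For a primal process started from $1$, one has $\E|X_T-1|=2C(X,1)$.

\smallskip
{\em A solution with a small price.} Let $\sigma_n\in\cN$ be equal to $\sigma$ during the gaps of generation at most $n$ and to $0$ at other times. Let $X^n$ be a solution for $\sigma_n$ started from $1$. Consider a gap of generation $k\leq n$ and the function $\psi$ equal to $((z-1)^2+\varepsilon_k^2)/(2\varepsilon_k)$ for $|z-1|\leq\varepsilon_k$ and to $|z-1|$ elsewhere. By the It\^o-Tanaka formula, $\E\psi(X^n_t)$ increases over the gap by at most $s_k^2(1+\varepsilon_k)^2\ell_k/(2\varepsilon_k)\leq\varepsilon_k$. Since $0\leq\psi(z)-|z-1|\leq\varepsilon_k$, the increase of $\E|X_t^n-1|$ is at most $2\varepsilon_k$. Hence
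$$\E|X^n_T-1|\leq2\sum_{k\geq1}32^k\varepsilon_k=\frac{\sqrt T}{125}.$$
By Proposition \ref{limit}, a limit point of $(X^n)$ is a subsolution for $\sigma$ and a supersolution for each $\sigma_k$. It is thus a solution for $\sigma$, and $2\underline V(1,1)\leq\sqrt T/125$.

\smallskip
{\em A subsolution with a large price.} Fix $n$ and define a primal process $Z=Z^n$ started from $1$ as follows. Its volatility $\alpha$ is $1$ on the blocks of generation $n$. In each gap of generation $k\leq n$, it is $1$ until the first time in this gap when $|Z-1|\leq\varepsilon_k$, and $0$ for the rest of the gap. Let $c=1/112$ and let $\E_a$ be the conditional expectation given the past at time $a$. We claim that, for each block $[a,b)$ of generation $k\leq n$,
\begin{equation}\label{block}
\E_a|Z_b-1|\geq c\sqrt{\ell_k}.
\end{equation}

We first check \eqref{block} on the event $G=\{\E_a\int_a^b\alpha_t^2dt\geq\ell_k/4\}$. Let $M=\int_a^b\alpha_tdW_t$. As $\alpha\leq1$, one has $\E_aM^4\leq3\ell_k^2$. On $G$, H\"older's inequality gives
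$$\E_a|M|\geq(\E_aM^2)^{3/2}(\E_aM^4)^{-1/2}\geq\sqrt{\ell_k}/14.$$
The conditional second moment of $Z_b/Z_a-1-M=\int_a^b\alpha_t(Z_t/Z_a-1)dW_t$ is at most $\int_0^{\ell_k}(e^t-1)dt\leq\ell_k^2$, and $\ell_k\leq\sqrt{\ell_k}/28$. Since $|Z_a-1|\leq\E_a|Z_b-1|$, we obtain on $G$
$$2\E_a|Z_b-1|\geq\E_a|Z_b-Z_a|\geq Z_a\sqrt{\ell_k}/28.$$
This gives \eqref{block} when $Z_a\geq1/2$. When $Z_a<1/2$, the left-hand side of \eqref{block} exceeds $1/2$.

For $k=n$, the event $G$ is certain. Let $k<n$ and assume the claim for generation $k+1$. Among the $32$ blocks of that generation in $[a,b)$, let $N$ be the number of those at the beginning of which $|Z-1|\leq\varepsilon_{k+1}$. The volatility is $1$ throughout the gap preceding each of the other ones. So $\int_a^b\alpha_t^2dt\geq(32-N)\ell_{k+1}$, and $\E_aN>16$ outside $G$. Since $|Z-1|$ is a submartingale and $\varepsilon_{k+1}\leq c\sqrt{\ell_{k+1}}/2$, the induction hypothesis gives outside $G$
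$$\E_a|Z_b-1|\geq\left(c\sqrt{\ell_{k+1}}-\varepsilon_{k+1}\right)\E_aN\geq8c\sqrt{\ell_{k+1}}=c\sqrt{\ell_k}.$$
The claim is proved, and for $k=0$ it reads $\E|Z^n_T-1|\geq\sqrt T/112$.

The process $Z^n$ is a subsolution for the function equal to $1$ during the blocks of generation $n$ and to $\sigma$ at other times. These functions converge to $\sigma$ almost everywhere. By Proposition \ref{limit}(i), a limit point of $(Z^n)$ is a subsolution for $\sigma$. Theorem \ref{main} then gives $2\overline V(1,1)\geq\sqrt T/112>\sqrt T/125$.
\end{adem}

\section{Unbounded volatility functions}
We return to general $m$, $r$ and $\delta$. In this section only, $\sigma\geq0$ is a Borel function which is bounded on $[0,T]\times[1/n,n]$ for each $n$, with no condition at $0$ or $+\infty$. We set $\sigma(t,0)=0$. Solutions are now nonnegative processes satisfying \eqref{primal} with $\alpha_t=\sigma(t,X_t)$, or \eqref{dual} with $\beta_t=\sigma(T-t,Y_t)$. After discounting, they may be strict local martingales. Ekstr\"om and Tysk \cite{et} observed, for models without jumps, that Dupire's equation for Calls then has extra terms. The next result gives the corresponding correction to the duality.

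\begin{aprop}\label{unb}
Suppose that for each $n$, \eqref{condU} holds for $z,w\in[1/n,n]$, with a constant $K$ and an admissible $\omega$ depending on $n$. Then, for any primal solution $X$ and any dual solution $Y$,
$$e^{-rT}\E(X_T\wedge y)=e^{-\delta T}\E(x\wedge Y_T),\quad\mbox{that is}\quad P(Y,x)-C(X,y)=e^{-\delta T}x-e^{-rT}\E(X_T).$$
In particular, \eqref{dualall} holds if and only if $(e^{(\delta-r)t}X_t)_{t\leq T}$ is a martingale.
\end{aprop}

\begin{adem}
We may suppose that $r=\delta=0$. Let $\chi_n$ be a Lipschitz function with values in $[0,1]$, equal to $1$ on $[1/n,n]$ and to $0$ outside $[1/(2n),2n]$. The computation in Remark \ref{classes} shows that $\sigma_n=\sigma\chi_n\in\cU$, since it only uses \eqref{condU} when $\chi_n(z)\chi_n(w)\neq0$. Let $\tau=\inf\{t:X_t\notin(1/n,n)\}$. Let $X'$ and $X''$ be the primal processes driven by the same noises as $X$, with volatilities
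$$\sigma(t,X_t)1_{\{t<\tau\}}\qquad\mbox{and}\qquad\sigma(t,X_t)1_{\{t<\tau\}}+(\sup\sigma_n)1_{\{t\geq\tau\}}.$$
They coincide with $X$ on $[0,\tau\wedge T]$. They are respectively a subsolution and a supersolution for $\sigma_n$, so by \eqref{sandwich},
$$\E(X''_T\wedge y)\leq x-V_{\sigma_n}(x,y)\leq\E(X'_T\wedge y).$$
Each $Z\in\{X,X',X''\}$ is a nonnegative supermartingale. Hence
$$\E\left((Z_T\wedge y)1_{\{\tau\leq T\}}\right)\leq\frac1n+y\,\P(\tau\leq T,X_\tau\geq n)\leq\frac{1+xy}n.$$
It follows that $\E(X_T\wedge y)$ is within $(1+xy)/n$ of $x-V_{\sigma_n}(x,y)$. The same argument applies to $\E(x\wedge Y_T)$, and we let $n\to+\infty$.
\end{adem}

\section{Barrier options}
As in \cite[Section 5]{jou}, we suppose that $m=0$. Forward equations for barrier options are derived in \cite{pir,hmr}; here we look for identities between expectations. Let $\sigma\in\cU$ and $I=(b_-,b_+)$ with $0\leq b_-<b_+\leq+\infty$. We denote by $X^x$ and $Y^y$ the primal and dual solutions for $\sigma$, and by $\tau$ and $\theta$ their first times outside $I$. The function $\sigma_I(t,z)=\sigma(t,z)1_I(z)$ belongs to $\cN$, but in general not to $\cU$.

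\begin{thm}\label{barrier}
Assume that $r\leq\delta$ if $b_->0$, and that $r\geq\delta$ if $b_+<+\infty$. For every $y>0$, the equation
\begin{equation}\label{sticky}
dS^y_t=1_I(S^y_t)\sigma(T-t,S^y_t)S^y_td\tilde W_t+(\delta-r)S^y_tdt,\quad S^y_0=y,
\end{equation}
has a weak solution, which is unique in law. For all $x,y>0$,
\begin{equation}\label{dualbar}
e^{-rT}\E\left(\left(X^x_{T\wedge\tau}e^{(r-\delta)(T-\tau)^+}-y\right)^+\right)=e^{-\delta T}\E\left((x-S^y_T)^+\right).
\end{equation}
\end{thm}

\begin{acor}\label{corbar}
(i) If $b_+=+\infty$ and $r\leq\delta$, then for all $x,y\geq b_->0$,
\begin{equation}\label{downout}
e^{-rT}\E\left((X^x_T-y)^+1_{\{\tau>T\}}\right)=e^{-\delta T}\E\left((x-S^y_T)^+\right).
\end{equation}
(ii) If $r=\delta$, then $S^y$ has the law of the stopped process $Y^y_{\cdot\wedge\theta}$, and for all $x,y>0$,
\begin{equation}\label{twobar}
\E\left((X^x_{T\wedge\tau}-y)^+\right)=\E\left((x-Y^y_{T\wedge\theta})^+\right).
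\end{equation}
If moreover $b_+<+\infty$, $x,y\in I$ and $p(y)$ denotes the right-hand side of \eqref{twobar}, then
\begin{equation}\label{double}
\E\left((X^x_T-y)^+1_{\{\tau>T\}}\right)=p(y)-(b_+-y)\lim_{w\uparrow b_+}\frac{p(w)}{b_+-w}.
\end{equation}
\end{acor}

For $r=\delta$, \eqref{downout} is the identity (5.1) of \cite{jou}, and \eqref{twobar} is its two-barrier version. For $r<\delta$, \eqref{sticky} is the equation of a diffusion with sticky reflection at the barrier (see \cite{ep} for the Brownian case).

\begin{adem}[of Theorem \ref{barrier}]
Let $Z$ be any primal solution for $\sigma_I$ started from $x$, and let $\zeta$ be its first time outside $I$. We are going to show that $C(Z,y)$ does not depend on the choice of $Z$.

We first check that the martingale $\tilde Z_t=e^{(\delta-r)t}Z_t$ is constant after $\zeta$. On $\{\zeta\leq T,Z_\zeta\leq b_-\}$, one has $r\leq\delta$. So if $t\geq\zeta$ and $\tilde Z_t\leq\tilde Z_\zeta$, then $Z_t\leq b_-$ and the volatility vanishes. It\^o's formula gives $((\tilde Z_\zeta-\tilde Z_t)^+)^3=0$ for $t\geq\zeta$. A martingale which stays above its initial value is constant. The event $\{\zeta\leq T,Z_\zeta\geq b_+\}$ is treated in the same way.

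Let $I_n$ be open intervals increasing to $I$, with compact closures in $I$. Let $\chi_n$ be a Lipschitz function with values in $[0,1]$ and compact support in $I$, equal to $1$ on $I_n$. Then $\sigma\chi_n\in\cU$, and $Z$ is a supersolution for this function. Let $Z^n$ be obtained by setting the volatility of $Z$ to $0$ from its first time $\zeta_n$ outside $I_n$. It is a subsolution for $\sigma\chi_n$. By \eqref{sandwich},
$$C(Z^n,y)\leq V_{\sigma\chi_n}(x,y)\leq C(Z,y).$$
The paths being continuous, $T\wedge\zeta_n$ increases to $T\wedge\zeta$. Hence $e^{(\delta-r)T}Z^n_T=\tilde Z_{T\wedge\zeta_n}$ converges in $L^1$ to $\tilde Z_{T\wedge\zeta}=\tilde Z_T$. Therefore $C(Z,y)=\lim_nV_{\sigma\chi_n}(x,y)$, which does not depend on $Z$.

By Theorem \ref{main}(ii), the dual equation for $\sigma_I$, which is \eqref{sticky}, has solutions and they all have this price. The argument applies on every subinterval of $[0,T]$, so Corollary \ref{equiv} gives uniqueness in law. By the assumption on the rates, $X^x_{t\wedge\tau}e^{(r-\delta)(t-\tau)^+}$ stays outside $I$ after $\tau$. It is thus a primal solution for $\sigma_I$, and \eqref{dualbar} follows.
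\end{adem}

\begin{adem}[of Corollary \ref{corbar}]
In case (i), the payoff in the left-hand side of \eqref{dualbar} vanishes on $\{\tau\leq T\}$. In case (ii), $Y^y_{\cdot\wedge\theta}$ solves \eqref{sticky}, which gives \eqref{twobar}. For $x,y\in I$ and $b_+<+\infty$, this equality reads
$$p(y)=\E\left((X^x_T-y)^+1_{\{\tau>T\}}\right)+(b_+-y)\P(X^x_{T\wedge\tau}=b_+).$$
By dominated convergence, $p(w)/(b_+-w)=\E((X^x_{T\wedge\tau}-w)^+)/(b_+-w)$ tends to the last probability as $w\uparrow b_+$.
\end{adem}

\begin{arem}
The condition $r\leq\delta$ in \eqref{downout} is necessary. Suppose that $r>\delta$ and $b_-\leq y<b_-e^{(r-\delta)T}$. For $x\geq b_-$, let $G(x)$ be the left-hand side of \eqref{downout} minus $(e^{-\delta T}x-e^{-rT}y)$. Then
$$e^{rT}G(x)=\E\left((y-X^x_T)^+1_{\{\tau>T\}}\right)-\E\left((X^x_T-y)1_{\{\tau\leq T\}}\right).$$
By optional stopping, $|G(x)|$ is at most a constant times $\P(\min_{[0,T]}X^x\leq y)$. As $\sigma$ is bounded, $G(x)\to0$ when $x\to+\infty$. Since $G(b_-)<0$, the function $G$ is not convex on $[b_-,+\infty)$. So no random variable $S^y_T$ whatsoever satisfies \eqref{downout} for all $x\geq b_-$.
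\end{arem}

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}
Recall that $r=\delta=0$. By Girsanov's theorem, $W$ remains a Brownian motion of the filtration under the probability with density $e^{L_T}$. Novikov's criterion under this probability and \eqref{expo} give $\E(X_T)=x$. Primal processes are therefore martingales.

Let $\phi$ be a $C^2$ function with $|\phi'(z)|+|z\phi''(z)|\leq c$. The integrand in \eqref{defJ} is bounded by a universal constant times $cz(1+e^l)(1\wedge l^2)$. The local martingale in It\^o's formula for $\phi(X_t)$ is thus dominated by a multiple of $1+X_t+\int_0^TX_sds$, and it is a martingale. Hence
\begin{equation}\label{dynkin}
\E(\phi(X_t))=\phi(x)+\int_0^t\E\left(\frac12\alpha_s^2X_s^2\phi''(X_s)+J\phi(X_s)\right)ds.
\end{equation}
The same holds for dual processes, with the operator $\tilde J$ associated with $\tilde m$.

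\begin{adem}[of Proposition \ref{two}]
We drop the index $\rho$. One has
$$\partial_xH=\int_{-\infty}^{\log(x/y)}e^{-u/2}\rho(u)du,\qquad\partial_yH=-\int_{-\infty}^{\log(x/y)}e^{u/2}\rho(u)du,$$
and $x^2\partial_{xx}H=y^2\partial_{yy}H=k\leq c\,(x\wedge y)$ for some constant $c$. So $H$ is convex in each variable, and \eqref{dynkin} applies in each variable with bounds uniform in the other one. By homogeneity, $H(xe^l,y)=e^lH(x,ye^{-l})$ and $x\partial_xH+y\partial_yH=H$. It follows that
$$H(xe^l,y)-H-x(e^l-1)\partial_xH=e^l\left[H(x,ye^{-l})-H-y(e^{-l}-1)\partial_yH\right],$$
where the omitted arguments are $(x,y)$. Integrating against $m$, we get $J_xH=\tilde J_yH$, the subscript indicating the variable on which the operator acts. This function is continuous.

Let $F(s,t)=\E(H(X_s,Y_t))$. By \eqref{dynkin} and independence,
$$F(s,t)=F(0,t)+\int_0^sF_1(v,t)dv=F(s,0)+\int_0^tF_2(s,v)dv,$$
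where
$$F_1(s,t)=\E\left(\left(\tfrac12\alpha_s^2k+J_xH\right)(X_s,Y_t)\right),\qquad F_2(s,t)=\E\left(\left(\tfrac12\beta_t^2k+\tilde J_yH\right)(X_s,Y_t)\right).$$
Both functions are bounded. Since the marginal laws of $X$ and $Y$ are weakly continuous in time, $F_1$ is continuous in $t$ and $F_2$ is continuous in $s$. For a subdivision $(t_i)$ of $[0,T]$,
$$F(T,0)-F(0,T)=\sum_i\int_{t_i}^{t_{i+1}}\left(F_1(v,T-t_{i+1})-F_2(t_i,T-v)\right)dv.$$
As the mesh tends to $0$, the sum converges to $\int_0^T(F_1-F_2)(v,T-v)dv$. The jump terms cancel, and we obtain \eqref{identity}.

Let now $(X',\alpha')$ be an independent copy of $(X,\alpha)$. We apply the same argument to $\E(H(X_s,X'_t))$, along the diagonal $s=t$ this time. The jump terms $J_xH$ and $J_yH$ are nonnegative by convexity. As $\alpha\alpha'\leq(\alpha^2+\alpha'^2)/2$, we get
\begin{equation}\label{inter}
\int_0^T\E\left(\alpha_t\alpha'_t\,k(X_t,X'_t)\right)dt\leq\E(H(X_T,X'_T)).
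\end{equation}
Choose $\rho=\gamma_\varepsilon*\gamma_\varepsilon$, where $\gamma_\varepsilon(u)=\gamma(u/\varepsilon)/\varepsilon$ and $\gamma$ is a smooth even probability density supported in $[-1,1]$. The right-hand side of \eqref{inter} is at most $xe^\varepsilon$. Since $\rho(\xi-\xi')=\int\gamma_\varepsilon(v-\xi)\gamma_\varepsilon(v-\xi')dv$, the left-hand side is $\|f_\varepsilon\|_2^2$, where
$$f_\varepsilon(t,v)=\E\left(\alpha_t\sqrt{X_t}\,\gamma_\varepsilon(v-\log X_t)\right).$$
The left-hand side of \eqref{krylov} defines a finite measure $\nu$ on $[0,T]\times\R$. For $\varphi$ continuous with compact support, $|\int\varphi\,d\nu|=\lim_{\varepsilon\to0}|\iint\varphi f_\varepsilon|\leq\sqrt x\,\|\varphi\|_2$. By the Riesz representation theorem, $\nu$ has a density $f$ with $\|f\|_2^2\leq x$.
\end{adem}

\begin{adem}[of Lemma \ref{envelope}]
Let $h(t,z)=\inf_{w>0}(\sigma^2(t,w)+d(z,w))$. This function is $1$-Lipschitz for $d$ and lies between $0$ and $\sigma^2$. By \eqref{condN}, it is positive wherever $\sigma$ is. For fixed $z$ and $c$, the set $\{t:h(t,z)<c\}$ is the projection of a Borel set, so it is Lebesgue measurable. There is thus a negligible Borel set of times outside which all the functions $h(\cdot,z)$, $z$ rational, are Borel. We set $\sigma$ and $h$ to $0$ at these times. By continuity in $z$, the resulting function $h$ is jointly Borel.
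\end{adem}

\begin{adem}[of Proposition \ref{limit}]
With a primal process whose volatility is bounded by $\Lambda$, we associate the triple $(M,A,L)$, where $M=\int_0^\cdot\alpha\,dW$ and $A=\int_0^\cdot\alpha^2dt$. Then $X=xe^{M-A/2+L}$, and in the filtration generated by the triple:
\begin{itemize}
\item $A$ is nondecreasing and $\Lambda^2$-Lipschitz;
\item $M$ and $M^2-A$ are continuous martingales started from $0$;
\item $L$ has the prescribed law, and its increments after any time are independent of the past.
\end{itemize}
Conversely, any triple with these properties comes from a primal process. One takes for $\mu$ the jump measure of $L$ and sets $\alpha_t^2=\limsup_jj(A_t-A_{(t-1/j)^+})$. After adding an independent Brownian motion to the space, one has $M=\int_0^\cdot\alpha\,dW$ for a Brownian motion $W$ \cite[Theorem 3.4.2]{ks}.

\smallskip
{\em Construction of $X$.} The triples $(M^n,A^n,L^n)$ are tight, for the uniform topology on the first two components and the Skorokhod topology on the third. By extraction and Skorokhod's representation, we may suppose that they converge almost surely to some $(M,A,L)$. On the new space, $\alpha^n$ is defined from $A^n$ by the above formula. The fourth moments of $M^n_T$ are bounded and $L$ has no fixed time of discontinuity, so the three properties pass to the limit. Let $X$ be the corresponding primal process and $\alpha$ its volatility. Almost surely, $X^n_t\to X_t$ for $t=T$ and for almost every $t$. Also $(\alpha^n)^2\to\alpha^2$ for the weak-$*$ topology of $L^\infty([0,T])$, because $A^n\to A$ uniformly. In particular, $C(X^n,y)=x-\E(X^n_T\wedge y)$ converges to $C(X,y)$.

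\smallskip
{\em Inequalities which pass to the limit.} Let $\varphi_n$, $\varphi$ and $q$ be uniformly bounded Borel functions of $(t,z)$, of any sign. Suppose that $\varphi_n\to\varphi$ Lebesgue-a.e. and that $q$ is continuous in $z$. We claim that, with inequalities understood $dt\otimes d\P$-a.e.,
\begin{equation}\label{closure}
(\alpha^n_t)^2\varphi_n(t,X^n_t)\leq q(t,X^n_t)\mbox{ for all large }n\quad\Longrightarrow\quad\alpha_t^2\varphi(t,X_t)\leq q(t,X_t).
\end{equation}
Let $\chi\geq0$ be continuous with compact support in $(0,+\infty)$, and let $\Theta\geq0$ be a bounded measurable process. For a bounded continuous function $\psi$, the above convergences give
\begin{equation}\label{conv}
\E\int_0^T\Theta_t(\alpha^n_t)^2(\chi\psi)(t,X^n_t)dt\longrightarrow\E\int_0^T\Theta_t\alpha_t^2(\chi\psi)(t,X_t)dt.
\end{equation}
By \eqref{krylov}, there is a constant $c$ depending only on $x$, $\Lambda$ and the support of $\chi$ such that, for every Borel function $g$,
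$$\E\int_0^T(\alpha^n_t)^2|\chi g|(t,X^n_t)dt\leq c\,\|\chi g\|_{L^2(dt\,dz)},$$
and the same bound holds for $X$. Now $\|\chi(\varphi_n-\varphi)\|_2\to0$, and $\|\chi(\varphi-\psi)\|_2$ can be made arbitrarily small. So \eqref{conv} remains true with $\varphi_n$ on the left and $\varphi$ on the right. Moreover $q(t,X^n_t)\to q(t,X_t)$ almost everywhere. The hypothesis in \eqref{closure} thus implies
$$\E\int_0^T\Theta_t\chi(X_t)\left(\alpha_t^2\varphi(t,X_t)-q(t,X_t)\right)dt\leq0.$$
As $\Theta$ and $\chi$ are arbitrary, \eqref{closure} follows.

For (i), we take $q=1$ and $\varphi_n=1/(\eta+\sigma_n^2\vee\sigma^2)$ with $\eta>0$. This gives $\alpha_t^2\leq\eta+\sigma^2(t,X_t)$, and we let $\eta\to0$. For (ii), let $h$ be given by Lemma \ref{envelope}. We take $q=-h$, and $\varphi_n=\varphi$ equal to $-h/\sigma^2$ on $\{\sigma>0\}$ and to $0$ elsewhere. Since $h>0$ on $\{\sigma>0\}$, this gives $\alpha_t\geq\sigma(t,X_t)$ when $\sigma(t,X_t)>0$. The inequality is trivial otherwise.

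\smallskip
{\em Existence.} Suppose first that $0<\lambda\leq\sigma\leq\Lambda$, and let $\sigma_n(t,z)=\int\sigma(t,ze^{-u})\gamma_{1/n}(u)du$. These functions take their values in $[\lambda,\Lambda]$, are Lipschitz continuous in $\log z$ uniformly in $t$, and converge to $\sigma$ almost everywhere. The equation
$$d\xi_t=\sigma_n(t,e^{\xi_t})dW_t-\tfrac12\sigma_n^2(t,e^{\xi_t})dt+dL_t,\qquad\xi_0=\log x,$$
has Lipschitz coefficients, and $X^n=e^\xi$ is a solution for $\sigma_n$. Applying \eqref{closure} with $(\varphi_n,q)=\pm(\sigma_n^{-2},1)$, we see that the limit point constructed above is a solution for $\sigma$. For a general $\sigma\in\cN$, we take a limit point of solutions for $(\sigma^2+1/n)^{1/2}$. It is a solution for $\sigma$ by (i) and (ii).
\end{adem}

\end{document}
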